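\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pts}{\mathcal{P}}
\newcommand{\Geo}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Boundary manifolds and longitudes of wires]{On boundary manifolds of line arrangements and the longitudes of their wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
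Florens, Guerville-Ball\'e and Marco Buzunariz computed the map induced on fundamental groups by the inclusion of the boundary manifold of a complex line arrangement in its exterior. We give a short proof of their theorem. Since a generator of a free group commutes only with its powers, the image of each cycle is the quotient of two conjugating words from Arvola's algorithm. This closed formula yields both of their descriptions of the map, as well as its kernel.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $\A$ of lines in $\CC\PP^2$ splits the plane into a regular neighborhood of the lines and an \emph{exterior} $E_\A$. The two parts meet along the \emph{boundary manifold} $B_\A$. This graph manifold depends only on the incidences between the lines \cite{Hir,CS08}, whereas G.~Rybnikov \cite{Ryb} proved that the group $\pi_1(E_\A)$ is not determined by them. It is therefore natural to ask for the map
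\[
i_*:\pi_1(B_\A)\longrightarrow\pi_1(E_\A)
\]
induced by the inclusion.

E.~Hironaka \cite{Hir} treated arrangements with real equations. The general case is due to V.~Florens, B.~Guerville-Ball\'e and M.A.~Marco Buzunariz \cite[Theorem~4.3]{FGM}. They show that $\pi_1(B_\A)$ is generated by meridians and by \emph{framed cycles} $\eps_{s,t}$, and they give a recursive formula for $i_*(\eps_{s,t})$. Their proof presents $\pi_1(B_\A)$ as the group of a graph of groups, compares the framed cycles with a second family of \emph{geometric cycles}, and retracts each of the latter across a perforated disc. R.~Aguilar Aguilar \cite{Agu} adapted this method to partial compactifications. The map induced in homology is the source of the invariants studied in \cite{AFG,Gue,Rod}.

Our aim is to prove the theorem without any of these three steps. W.~Arvola's algorithm \cite{Arv} labels the wire of a line $L_j$ by conjugates $w_j\inv\alpha_jw_j$ of its meridian. We keep the conjugating words, and show that
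\[
i_*(\eps_{s,t})=w_s\,w_t\inv ,
\]
where the words are taken just before the point $L_s\cap L_t$. No homotopy of the cycle has to be constructed. A path parallel to the wire conjugates $\alpha_j$ in the same way as $w_j$ does, and this happens in a free group. The two thus differ by a power of $\alpha_j$, and a winding number shows that the exponent is zero. The formula of \cite{FGM} follows by moving some factors of $w_j$ to the left. As for the generators, we find them without computing any relation of $\pi_1(B_\A)$.

The characterization of the longitudes of a braid as normalized conjugating words is classical. It comes from E.~Artin's action of braids on the free group \cite{Art}, and is a standard tool for string links, see \cite{HL}. That Arvola's rules express this action is also known, see \cite{CS97}. The device of closing up separately each edge of the incidence graph is used, in homology, in \cite{Gue}. Our contribution is to derive the non-abelian statement from these ideas.

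Section~2 describes $B_\A$ in coordinates. In Section~3 we define the words $w_j$ and identify them with longitudes. Section~4 contains the proof of the theorem. We then deduce the second description of $i_*$ and the exact sequence of \cite[Theorems~4.4 and~4.5]{FGM}; only this last result uses Arvola's presentation of $\pi_1(E_\A)$. Section~5 gives an example.

Paths are composed from left to right, and $a^b=b\inv ab$.

\section{The boundary manifold}

\subsection{Construction of $B_\A$}

Let $\A=\{L_0,\dots,L_n\}$. Take generic coordinates $(x,y)$ on $\CC^2=\CC\PP^2\setminus L_0$, so that $L_j=\{y=\ell_j(x)\}$ for $j\geq1$, with $\ell_j$ affine of slope $p_j$. Parallel lines are allowed. Let $\Pts$ be the set of singular points $P=(x_P,y_P)$ of $\A$ in $\CC^2$. By genericity the $x_P$ have distinct real parts, and so do distinct slopes.

Fix a large disc $D=\{|x|\leq R\}$, a disc $D'=\{|y|\leq R'\}$ with $R'\gg R$, and a constant $C\gg\max|p_j|$. For $0<\rho\ll\eta\ll1$, put
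\begin{gather*}
D_P=\{|x-x_P|\leq\eta\},\qquad D'_P=\{|y-y_P|\leq C\eta\},\\
T=\bigcup_{j\geq1}\{|y-\ell_j(x)|<\rho\}.
\end{gather*}
We use the usual model of the exterior, with bidiscs in place of balls:
\[
E_\A=(D\times D')\setminus\Big(T\cup\bigcup_{P\in\Pts}\Int(D_P\times D'_P)\Big).
\]
Its boundary $B_\A$ is the union of the pieces
\begin{gather*}
S_0=\partial(D\times D')\setminus T,\qquad S_P=\partial(D_P\times D'_P)\setminus T,\\
N_j=\{x\in F_j,\ |y-\ell_j(x)|=\rho\}\cong F_j\times S^1,\quad\text{where } F_j=D\setminus\bigcup_{P\in\Pts\cap L_j}\Int D_P .
\end{gather*}
The single piece $S_0$ accounts for $L_0$ and for all the singular points on it. The pieces meet only along the boundary tori of the $N_j$: the torus over $\partial D$ lies in $S_0$, and the torus over $\partial D_P$ lies in $S_P$.

\subsection{Meridians}

Consider a round disc in the $y$-plane, with round holes whose projections to the real axis are disjoint. Its \emph{pole} is its point of largest imaginary part. The \emph{tail} of a hole starts at the pole, follows the upper half of the outer circle up to the real part of the center of the hole, and then runs in the direction $-\ii$ until it meets the hole. The \emph{standard meridian} follows the tail, turns counterclockwise around the hole, and comes back. The standard meridians are a free basis of the fundamental group. Their product, taken by increasing real part of the holes, is the outer circle.

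Let $x_0=-R$, and number the lines so that $\re\ell_1(x_0)>\dots>\re\ell_n(x_0)$. We use the following holed discs.
\begin{itemize}
\item The fiber $H_0$ of $S_0$ over $x_0$, with pole $X_0$ and standard meridians $\alpha_1,\dots,\alpha_n$. The point $X_0$ is the base point of $B_\A$ and $E_\A$.
\item The fiber $H_P$ of $S_P$ over $x_P-\eta$, with pole $X_P$ and standard meridians $\alpha_{j,P}$, for $L_j\ni P$.
\end{itemize}
The outer circle of $H_0$, run clockwise, is the meridian $\alpha_0$ of $L_0$. Thus $\alpha_0=(\alpha_n\cdots\alpha_1)\inv$ already in $\pi_1(B_\A)$.

We always list the lines through $P$ as $L_{i_1},\dots,L_{i_m}$, by decreasing real part of the holes of $H_P$. This is the order of increasing $\re p_j$, so that $i_1<\dots<i_m$ since $R$ is large.

\begin{lem}\label{pieces}
The group $\pi_1(S_0,X_0)$ is generated by $\alpha_1,\dots,\alpha_n$, and $\pi_1(S_P,X_P)$ is generated by the $\alpha_{j,P}$.
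\end{lem}

\begin{proof}
The part of $S_0$ over $\partial D$ is a bundle with fiber $H_0$, so its group is generated by $\pi_1(H_0)$ and by the circle of poles. The remaining solid torus $D\times\partial D'$ adds no generator and kills this circle. The same argument applies to $S_P$.
\end{proof}

\section{The complement}

\subsection{Braided wiring diagrams}

Let $\gamma$ be a simple smooth path in $D$ which starts at $x_0$ and passes through the $x_P$ by increasing real part, horizontally from left to right near each of them. The \emph{wire} $j$ is the graph of $\re\ell_j\circ\gamma$. The wires of the lines through a point $P\in\Pts$ meet at an \emph{actual crossing}. Any other crossing is \emph{virtual}, and there the wire with the larger $\im\ell_j$ passes over. As usual the diagram is generic: crossings are transverse and occur one at a time, a virtual crossing involves two wires, and an actual crossing involves only the lines through its point. A virtual crossing is \emph{positive} if the over wire comes from above, and \emph{negative} otherwise. The constants $\eta$ and $\rho$ are chosen after $\gamma$.

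Let $\FF=\pi_1(H_0,X_0)$ be the free group on $\alpha_1,\dots,\alpha_n$.

\begin{de}\label{words}
Each wire $j$ carries a word $w_j\in\FF$ and a \emph{label} $a_j=w_j\inv\alpha_jw_j$. At the left end, $w_j=1$. The word changes only in the two following cases, where it is multiplied on the right by:
\begin{itemize}
\item[(V)] $a_k^{\pm1}$, if the wire $j$ passes under the wire $k$ at a virtual crossing of sign $\pm$;
\item[(A)] $a_{i_{h-1}}\cdots a_{i_1}$, if $j=i_h$ at an actual crossing of the wires $i_1,\dots,i_m$.
\end{itemize}
The labels in these factors are taken just before the crossing. We write $w_{j,P}$ and $a_{j,P}$ for the word and the label just before $P$, and $v_{j,P}$ for the ordered product of the factors of $w_{j,P}$ of type (V).
\end{de}

The labels $a_j$ are Arvola's words, with the conventions of \cite[Figure~2]{FGM}.

\subsection{Longitudes}

Let $\tilde\gamma$ be obtained from $\gamma$ by replacing the horizontal diameter of each $D_P$ with the lower half of $\partial D_P$. The part $Y$ of $E_\A$ over $\tilde\gamma$ is a bundle over an arc with fiber $H_0$. Hence $\pi_1(Y)=\FF$, where we use as base point the arc formed by the poles of the fibers.

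Over $D_P$, the holes of the lines that miss $P$ have real projections disjoint from that of $D'_P$. So, for $L_j\ni P$ and over $x_P\pm\eta$, we have up to homotopy
\begin{equation}\label{tails}
(\text{tail of $L_j$ in $D'$})=(\text{tail of $D'_P$ in $D'$})\cdot(\text{tail of $L_j$ in $D'_P$}).
\end{equation}

The next lemma is the classical meaning of the labels \cite{Art,Arv}. We recall its proof to fix the conventions.

\begin{lem}\label{labels}
In a fiber of $Y$ away from the crossings, the standard meridian of $L_j$ represents $a_j\in\FF$.
\end{lem}

\begin{proof}
A standard meridian can change only at a crossing of its wire. At a virtual crossing, the change of labels given by (V) is the Wirtinger relation.

At an actual crossing $P$ we may work in $D'_P$, by \eqref{tails}. The points $\ell_j(x)=y_P+p_j(x-x_P)$ make a rigid counterclockwise half-turn. Before it, $a_{i_h}\cdots a_{i_1}$ is the boundary of the part of $D'_P$ to the right of a vertical chord, based at its rightmost point and joined to the pole along the upper half circle. The half-turn moves this point along the upper half circle, and carries this part to the left of a vertical chord. The new standard meridians $a'_j$ therefore satisfy $a'_{i_1}\cdots a'_{i_h}=a_{i_h}\cdots a_{i_1}$ for all $h$. This gives $a'_{i_h}=(a_{i_h})^{a_{i_{h-1}}\cdots a_{i_1}}$, in agreement with (A).
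\end{proof}

The \emph{parallel} of $L_j$ is the path $x\mapsto(x,\ell_j(x)+\ii\rho)$ over $\tilde\gamma$. It lies in $N_j\cap Y$. Given a fiber away from the crossings, the \emph{longitude} $g_j\in\FF$ goes down the tail of $L_j$ in $H_0$, follows the parallel as far as this fiber, and goes up the tail of $L_j$ there.

\begin{propo}\label{longitude}
We have $g_j=w_j$.
\end{propo}

\begin{proof}
Sliding the boundary of the hole along the parallel shows that the standard meridian in the last fiber is $g_j\inv\alpha_jg_j$. By Lemma~\ref{labels}, it is also $w_j\inv\alpha_jw_j$. So $g_jw_j\inv$ commutes with $\alpha_j$ in the free group $\FF$, and $g_j=\alpha_j^ew_j$ for some $e\in\ZZ$.

The winding number of the function $y-\ell_j(x)$ defines a homomorphism $\FF\to\ZZ$, which sends $\alpha_j$ to $1$ and the other generators to $0$. It vanishes on $w_j$, a product of labels of other wires and their inverses. It vanishes on $g_j$, because $y-\ell_j(x)$ avoids the ray $-\ii\,\RR_{\geq0}$ on the two tails, on the parallel and on the arc of poles. Hence $e=0$.
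\end{proof}

\begin{rmk}\label{local}
Both proofs apply unchanged to the lines through one point $P$, with $Y$ replaced by the part of $S_P$ over the lower half of $\partial D_P$. The longitude of $L_{i_h}$ over this half circle thus equals $\alpha_{i_{h-1},P}\cdots\alpha_{i_1,P}$ in $\pi_1(S_P,X_P)$.
\end{rmk}

\section{The inclusion map}

\subsection{Cycles of the boundary manifold}

For $P\in\Pts\cap L_j$, let $\lambda_{j,P}$ be the part of the parallel of $L_j$ between $x_0$ and $x_P-\eta$. Let $\beta_{j,P}$ be the path in $B_\A$ from $X_0$ to $X_P$ which goes down the tail of $L_j$ in $H_0$, follows $\lambda_{j,P}$, and goes up the tail of $L_j$ in $H_P$.

\begin{de}
For two lines $L_s$, $L_t$ through $P\in\Pts$, the \emph{framed cycle} is
\[
\eps_{s,t}=\beta_{s,P}\,\beta_{t,P}\inv\in\pi_1(B_\A).
\]
We denote by $\mathscr{E}$ the set of pairs $(i_1,i_h)$, for all $P\in\Pts$ and $2\leq h\leq m$.
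\end{de}

These are the framed cycles of \cite[Section~4.1]{FGM}, the tails being homotopic to straight segments since $R'$ and $C$ are large. The set $\mathscr{E}$ indexes the basis of cycles of the incidence graph used there. Note that $\eps_{s,s}=1$ and $\eps_{s,t}=\eps_{i_1,s}\inv\eps_{i_1,t}$.

Sliding a circle of $N_k$ along $\lambda_{k,P}$ gives $\beta_{k,P}\,\alpha_{k,P}\,\beta_{k,P}\inv=\alpha_k$. So, for $L_j$ and $L_k$ through $P$,
\begin{equation}\label{slide}
\beta_{j,P}\,\alpha_{k,P}\,\beta_{j,P}\inv=\eps_{j,k}\,\alpha_k\,\eps_{j,k}\inv\quad\text{in }\pi_1(B_\A).
\end{equation}

\begin{propo}\label{generators}
The group $\pi_1(B_\A)$ is generated by $\alpha_1,\dots,\alpha_n$ and the $\eps_{s,t}$ with $(s,t)\in\mathscr{E}$.
\end{propo}

\begin{proof}
The paths $\lambda_{j,P}$ join the outer boundary torus of $N_j\cong F_j\times S^1$ to each of the others. The group $\pi_1(N_j)$ is generated by the circle over $x_0$ and by the loops which follow some $\lambda_{j,P}$, turn once over $\partial D_P$, and come back. Hence any path in $N_j$ with ends on $\partial N_j$ is homotopic to a product of paths $\lambda_{j,P}^{\pm1}$ and of paths in $\partial N_j$. The latter lie in $S_0$ or in some $S_P$.

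Cut a loop at $X_0$ into paths contained in the pieces of $B_\A$, and apply this to those in the $N_j$. The loop becomes a product of loops in $S_0$ and of loops
\[
\beta_{s,P}\,g\,\beta_{t,P}\inv=(\beta_{s,P}\,g\,\beta_{s,P}\inv)\,\eps_{s,t},\qquad g\in\pi_1(S_P,X_P).
\]
We conclude by Lemma~\ref{pieces} and \eqref{slide}.
\end{proof}

\subsection{Images of the framed cycles}

We first recall the words that enter the formula of \cite{FGM}. If $j=i_h$ at the point $P$, put
\[
d_{j,P}=\big(\eps_{j,i_{h-1}}\,\alpha_{i_{h-1}}\,\eps_{j,i_{h-1}}\inv\big)\cdots\big(\eps_{j,i_1}\,\alpha_{i_1}\,\eps_{j,i_1}\inv\big)\in\pi_1(B_\A).
\]
This is $1$ if $h=1$. Otherwise, in terms of the generators, it is the word
\[
\eps_{i_1,i_h}\inv\big(\eps_{i_1,i_{h-1}}\alpha_{i_{h-1}}\eps_{i_1,i_{h-1}}\inv\big)\cdots\big(\eps_{i_1,i_2}\alpha_{i_2}\eps_{i_1,i_2}\inv\big)\,\alpha_{i_1}\,\eps_{i_1,i_h}
\]
of \cite[Section~4.1]{FGM}. Let $P_1,\dots,P_r$ be the successive actual crossings of the wire $j$ before $P$, and put $\delta_{j,P}=d_{j,P_r}\cdots d_{j,P_1}$. For $P=L_s\cap L_t$, define
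\[
\delta^l_{s,t}=\delta_{s,P}\inv,\qquad\delta^r_{s,t}=\delta_{t,P},\qquad\mu_{s,t}=v_{s,P}\,v_{t,P}\inv .
\]
Thus $\mu_{s,t}$ is the product of the labels of the over arcs, each raised to the sign of its crossing with the cycle, met on going to $P$ along the wire $s$ and returning along the wire $t$.

\begin{thm}[cf.\ {\cite[Theorem~4.3]{FGM}}]\label{main}
Let $\A$ be any complex line arrangement. The meridians $\alpha_0,\dots,\alpha_n$ and the framed cycles $\eps_{s,t}$, $(s,t)\in\mathscr{E}$, generate $\pi_1(B_\A)$. We have $i_*(\alpha_j)=\alpha_j$ and, for $P=L_s\cap L_t\in\Pts$,
\[
i_*(\eps_{s,t})\;=\;w_{s,P}\,w_{t,P}\inv\;=\;i_*(\delta^l_{s,t})\inv\;\mu_{s,t}\;i_*(\delta^r_{s,t})\inv .
\]
\end{thm}

\begin{proof}
The generators are given by Proposition~\ref{generators}, and the meridians are the same loops in $B_\A$ and in $E_\A$. By \eqref{tails}, the longitudes of $L_s$ and $L_t$ that end over $x_P-\eta$ are obtained by appending one and the same path to $\beta_{s,P}$ and $\beta_{t,P}$. So $\eps_{s,t}$ is homotopic in $Y$ to $g_sg_t\inv$, and the first equality follows from Proposition~\ref{longitude}.

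At any $Q\in\Pts$, this equality gives $i_*(\eps_{j,k}\alpha_k\eps_{j,k}\inv)=w_{j,Q}\,a_{k,Q}\,w_{j,Q}\inv$. Hence, if $j=i_h$ at $Q$,
\[
i_*(d_{j,Q})\;w_{j,Q}=w_{j,Q}\;a_{i_{h-1},Q}\cdots a_{i_1,Q}.
\]
In other words, rule (A) amounts to multiplying $w_j$ on the \emph{left} by $i_*(d_{j,Q})$. Only the factors (V) remain on the right, so
\begin{equation}\label{split}
w_{j,P}=i_*(\delta_{j,P})\,v_{j,P}\quad\text{in }\pi_1(E_\A).
\end{equation}
Taking $j=s$ and $j=t$ gives the second equality.
\end{proof}

\subsection{Geometric cycles}

At each actual crossing $Q$ of the wire $j$ before $P$, the path $\beta_{j,P}$ contains an arc $\sigma$ of the parallel over the lower half of $\partial D_Q$. Let $\hat\sigma\subset S_Q$ be the path with the same ends which goes up the tail of $L_j$ to $X_Q$, follows the poles of $D'_Q$, and goes down the tail over $x_Q+\eta$. Replacing every $\sigma$ by $\hat\sigma$ gives a path $\hat\beta_{j,P}$. The \emph{geometric cycle} is
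\[
\Geo_{s,t}=\hat\beta_{s,P}\,\hat\beta_{t,P}\inv .
\]
Up to homotopy, it is obtained by pushing the two wires over $\gamma$ in the direction $(0,\ii)$ until they reach $B_\A$, which is the definition of \cite{FGM}.

\begin{thm}[cf.\ {\cite[Proposition~4.1 and Theorem~4.4]{FGM}}]\label{second}
We have $\Geo_{s,t}=\delta^l_{s,t}\,\eps_{s,t}\,\delta^r_{s,t}$ in $\pi_1(B_\A)$, and $i_*(\Geo_{s,t})=\mu_{s,t}$. The meridians $\alpha_1,\dots,\alpha_n$ and the $\Geo_{s,t}$, $(s,t)\in\mathscr{E}$, generate $\pi_1(B_\A)$.
\end{thm}

\begin{proof}
Let $b$ be the part of $\beta_{j,P}$ before $\sigma$, and let $j=i_h$ at $Q$. By Remark~\ref{local} and \eqref{slide},
\[
b\,\sigma\,\hat\sigma\inv b\inv=\beta_{j,Q}\,\alpha_{i_{h-1},Q}\cdots\alpha_{i_1,Q}\,\beta_{j,Q}\inv=d_{j,Q}.
\]
So replacing $\sigma$ by $\hat\sigma$ multiplies a path beginning with $b\sigma$ on the left by $d_{j,Q}\inv$. Doing this at $P_r,\dots,P_1$, in this order, gives $\hat\beta_{j,P}=\delta_{j,P}\inv\beta_{j,P}$. This proves the first formula, and Theorem~\ref{main} gives the second.

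The words $\delta^l_{s,t}$ and $\delta^r_{s,t}$ involve only meridians and framed cycles at points before $P$. By induction along $\gamma$, each framed cycle is therefore a word in $\alpha_1,\dots,\alpha_n$ and the geometric cycles indexed by $\mathscr{E}$.
\end{proof}

\subsection{Exact sequence}

Arvola's theorem \cite{Arv}, see also \cite{CS97}, states that $\pi_1(E_\A)$ is the quotient of $\FF$ by the following relations: for each $P\in\Pts$, the product $a_{i_m,P}\cdots a_{i_1,P}$ commutes with each of its factors.

\begin{thm}[cf.\ {\cite[Theorem~4.5]{FGM}}]
The map $i_*$ is onto. Its kernel is the normal closure $K$ of the elements $\delta^l_{s,t}\,\eps_{s,t}\,\delta^r_{s,t}\,\mu_{s,t}\inv$, for $(s,t)\in\mathscr{E}$.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, $i_*$ factors through $G=\pi_1(B_\A)/K$. We claim that $\eps_{s,t}=w_{s,P}w_{t,P}\inv$ in $G$. If this holds at all points before $P$, then the computation leading to \eqref{split} gives $w_{j,P}=\delta_{j,P}v_{j,P}$ in $G$. The relations defining $G$ then give the claim at $P$ for $s=i_1$, hence for all $s$.

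It follows that $\alpha_1,\dots,\alpha_n$ generate $G$. Moreover, by \eqref{slide}, the homomorphism $\pi_1(S_P,X_P)\to G$ defined by $\beta_{i_1,P}$ sends $\alpha_{k,P}$ to $w_{i_1,P}\,a_{k,P}\,w_{i_1,P}\inv$. The product $\alpha_{i_m,P}\cdots\alpha_{i_1,P}$ is central in $\pi_1(S_P,X_P)$, since it is homotopic to an orbit of the scalar circle action centered at $P$. So Arvola's relations hold in $G$, and $\alpha_j\mapsto\alpha_j$ defines an inverse of $G\to\pi_1(E_\A)$.
\end{proof}

\section{An example}

Consider the diagram with four wires of \cite[Figure~3]{FGM}. The wire $3$ passes over at every virtual crossing. Writing $j^\pm$ for a virtual crossing of sign $\pm$ with under wire $j$, the successive crossings are
\[
4^+,\ P_{1,2,4},\ 1^-,\ 2^-,\ 2^+,\ 1^+,\ P_{1,3},\ 2^-,\ 4^-,\ P_{3,4},\ 2^+,\ P_{2,3}.
\]
The label $a_3$ is $\alpha_3$ before $P_{1,3}$, and $\alpha_3^{\alpha_1}$ between $P_{1,3}$ and $P_{2,3}$. One pass through the diagram gives the whole map:
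\[
\begin{array}{c|l|l}
P&\text{words before }P&\text{images under }i_*\\ \hline
P_{1,2,4}&w_1=w_2=1,\quad w_4=\alpha_3&\eps_{1,2}\mapsto1,\quad\eps_{1,4}\mapsto\alpha_3\inv\\
P_{1,3}&w_1=w_3=1&\eps_{1,3}\mapsto1\\
P_{3,4}&w_3=\alpha_1,\quad w_4=\alpha_3\alpha_2\alpha_3\inv\alpha_1&\eps_{3,4}\mapsto\alpha_3\alpha_2\inv\alpha_3\inv\\
P_{2,3}&w_2=w_3=\alpha_1&\eps_{2,3}\mapsto1
\end{array}
\]
For comparison, the recursive formula for $\eps_{3,4}$ first requires the images of $\eps_{1,2}$, $\eps_{1,3}$ and $\eps_{1,4}$. They give $i_*(\delta^l_{3,4})=\alpha_1\inv$ and $i_*(\delta^r_{3,4})=\alpha_3\alpha_2\alpha_1\alpha_3\inv$. Since $\mu_{3,4}=\alpha_3^{\alpha_1}\alpha_3\inv$, one finds again
\[
i_*(\eps_{3,4})=\alpha_1\cdot\alpha_3^{\alpha_1}\alpha_3\inv\cdot\alpha_3\alpha_1\inv\alpha_2\inv\alpha_3\inv=\alpha_3\alpha_2\inv\alpha_3\inv .
\]

\end{document}
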